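\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}}

\title{On complete quasi-contact metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd dimension greater than five we construct compact simply connected quasi-contact metric manifolds that are not contact metric. This answers a question of Cappelletti-Montano and De Nicola. We also show that a complete quasi-contact metric manifold with Killing Reeb vector field is either K-contact or a deformation of a five-dimensional Sasaki--Einstein manifold.
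\end{abstract}

\maketitle

\section{Introduction}
The smallest Gray--Hervella class that contains both the almost K\"ahler and the nearly K\"ahler manifolds is that of quasi-K\"ahler manifolds (\cite{GH}). It consists of the almost Hermitian manifolds whose Levi-Civita connection satisfies
\begin{equation*}
(\nabla_UJ)V+(\nabla_{JU}J)JV=0
\end{equation*}
for all vector fields $U,V$. In dimension four this condition forces the fundamental form to be closed, while in higher dimensions it does not.

Each of these classes has an odd-dimensional counterpart, obtained by passing to the Riemannian cone. An almost contact metric manifold is Sasakian when its cone is K\"ahler, and contact metric when its cone is almost K\"ahler. It is called \emph{quasi-contact metric} when its cone is quasi-K\"ahler, and \emph{strict} if in addition it is not contact metric.

The notion goes back to Tashiro \cite{Tashiro}. It was taken up by Kim, Park and Sekigawa \cite{KPS}, who asked whether strict structures exist. They do not in dimension three, and Bae, Park and Sekigawa \cite{BPS} asserted that a quasi-contact metric manifold of any dimension is K-contact as soon as its Reeb vector field is Killing.

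Strict structures were found recently by Cappelletti-Montano and De Nicola \cite{CMDN}. Their compact examples, which include structures on $S^5$, are deformations of five-dimensional Sasaki--Einstein manifolds. The Reeb vector field is Killing, so the assertion of \cite{BPS} fails in dimension five. Products of cones give strict structures in higher dimensions, but these are incomplete. The situation resembles the theorem of De Nicola, Dileo and Yudin \cite{DDY}, according to which nearly Sasakian non-Sasakian manifolds exist only in dimension five, and the following question is raised in \cite{CMDN}: must a complete quasi-contact metric manifold of dimension greater than five be contact metric?

We show that the answer is negative in every dimension. For each $n\geq2$ and each closed oriented surface $\Sigma$, the manifold
\[
\Sigma\times S^{2n-1}
\]
carries strict quasi-contact metric structures arbitrarily close to a Sasakian one (Theorem~\ref{examples}). When $\Sigma=S^2$ and $n$ is even, they can be chosen homogeneous.

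The answer becomes positive if the Reeb vector field is Killing. We prove that a complete strict quasi-contact metric manifold with this property has dimension five and comes from a Sasaki--Einstein structure (Theorem~\ref{rigidity}). The assertion of \cite{BPS} is therefore true for complete manifolds of dimension different from five, and neither restriction can be dropped.

Our starting point is the argument of \cite{DDY}, in which the identity $d^2=0$ is applied to a structure form and combined with the injectivity of the wedge product with $d\eta$. Here it shows that, in dimension greater than five, the only obstruction to being contact metric is a $3$-form on the contact distribution. The examples are obtained by producing such a form from a holomorphic section of a bundle over $\Sigma$. In the Killing case we study the eigendistributions of $(\nabla\xi)^2$, as in \cite{DDY}, and use completeness to make the obstruction vanish.

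\section{Definitions and known results}

All manifolds are smooth and connected. Let $(\phi,\xi,\eta,g)$ be an almost contact metric structure on a manifold $M$ of dimension $2n+1$, so that
\[
\phi^2=-I+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad g(\phi X,\phi Y)=g(X,Y)-\eta(X)\eta(Y).
\]
We put $\Phi(X,Y)=g(X,\phi Y)$ and $\D=\mathrm{Ker}(\eta)$, and we write $\D^{1,0}$ and $\D^{0,1}$ for the eigenbundles of $\phi$ with eigenvalues $i$ and $-i$. All tensors, including $g$, are extended complex multilinearly. Our convention for the exterior derivative is $d\eta(X,Y)=(\nabla_X\eta)Y-(\nabla_Y\eta)X$, and $\cyc$ denotes a cyclic sum. The structure is \emph{contact metric} if the $2$-form
\[
\beta=d\eta-2\Phi
\]
vanishes, and \emph{K-contact} if moreover $\xi$ is Killing (see \cite{blair}).

The cone $\mathbb{R}_+\times M$ carries the metric $\bar g=dr^2+r^2g$, the Euler vector field $E=r\partial_r$, and the orthogonal almost complex structure
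\[
JX=\phi X+\eta(X)E,\qquad JE=-\xi.
\]
Every orthogonal almost complex structure on the cone which is invariant under dilations arises in this way. The fundamental form $\Omega=\bar g(-,J-)$ satisfies
\begin{equation}\label{dOmega}
\Omega=r\,dr\wedge\eta+r^2\Phi,\qquad d\Omega=-r\,dr\wedge\beta+r^2d\Phi.
\end{equation}
In particular, $M$ is contact metric if and only if $d\Omega=0$. By definition, $M$ is quasi-contact metric if the Levi-Civita connection $\bar\nabla$ of the cone satisfies
\begin{equation}\label{qK}
(\bar\nabla_{JU}J)V=-J(\bar\nabla_UJ)V.
\end{equation}
By \cite{GH}, this holds if and only if $d\Omega$ is the real part of a form of type $(3,0)$, that is,
\begin{equation}\label{type}
d\Omega(JU,V,W)=d\Omega(U,JV,W).
\end{equation}

As in the nearly Sasakian literature, we define a tensor field $h$ by
\[
\nabla_X\xi=-\phi X+hX.
\]
Then $\eta\circ h=0$ and $\beta(X,Y)=g(hX,Y)-g(X,hY)$. Thus the structure is contact metric exactly when $h$ is symmetric, and $\xi$ is Killing exactly when $h$ is skew-symmetric. The next formulas are known (cf.\ \cite{KPS}, where the letter $h$ stands for $\frac12\mathcal{L}_\xi\phi$, which is our $\phi h$). We include the proof to fix the conventions.

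\begin{proposition}\label{basic}
On a quasi-contact metric manifold, $\eta$ is a contact form and
\begin{equation}\label{first}
\nabla_\xi\xi=0,\qquad \nabla_\xi\phi=0,\qquad h\xi=0,\qquad h\phi=-\phi h.
\end{equation}
Moreover, for all sections $X,Y,Z$ of $\D^{1,0}$,
\begin{equation}\label{constraint}
g(\nabla_{\bar X}Y,Z)=0.
\end{equation}
\end{proposition}
\begin{proof}
For vector fields $X,Y$ on $M$ one has $\bar\nabla_XY=\nabla_XY-g(X,Y)E$ and $\bar\nabla_XE=\bar\nabla_EX=X$. Hence $\bar\nabla_EJ=0$ and $(\bar\nabla_XJ)E=-hX$. Taking $U=E$ in \eqref{qK} we get $\bar\nabla_\xi J=0$, which gives the first three identities in \eqref{first}. Taking $V=E$ we get the fourth. It follows that $\beta(\phi X,X)=0$, so that $d\eta(\phi X,X)=2g(X,X)$ for $X\in\D$, and $\eta$ is a contact form.

For $X,Y,Z\in\D$, equation \eqref{qK} gives $g((\nabla_{\phi X}\phi)Y,Z)=g((\nabla_X\phi)Y,\phi Z)$. Consequently, if $X,Y,Z$ are sections of $\D^{1,0}$, then
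\[
0=g((\nabla_{\bar X}\phi)Y,Z)=2i\,g(\nabla_{\bar X}Y,Z).\qedhere
\]
\end{proof}

We shall need the following case of the Lefschetz lemma, which is the algebraic fact behind \cite[Proposition 3.2]{DDY}.

\begin{proposition}\label{lefschetz}
The wedge product with a nondegenerate $2$-form on a vector space of dimension $2n\geq6$ is injective on $2$-forms.
\end{proposition}

Finally, let $\dim M=5$, and let $\phi_1,\phi_2,\phi_3=\phi_1\phi_2$ be anticommuting orthogonal complex structures on $\D$, extended by zero on $\xi$. Put $\omega_k=g(\phi_k-,-)$. If
\begin{equation}\label{SE}
d\eta=-2\omega_3,\qquad d\omega_1=3\eta\wedge\omega_2,\qquad d\omega_2=-3\eta\wedge\omega_1,
\end{equation}
then $g$ is a Sasaki--Einstein metric (see \cite{CS}), and $(\eta,\omega_1,\omega_2,\omega_3)$ is called a \emph{Sasaki--Einstein $SU(2)$-structure}.

\section{Quasi-contact metric sphere bundles}
We first determine what the argument of \cite{DDY} gives for a quasi-contact metric structure.

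\begin{proposition}\label{criterion}
A quasi-contact metric manifold of dimension $2n+1>5$ is contact metric if and only if the restriction of $d\Phi$ to $\D$ vanishes identically.
\end{proposition}
\begin{proof}
On a contact metric manifold $\Phi$ is closed. For the converse, put $\beta'(Y,Z)=\beta(\phi Y,Z)$. Taking $U=E$ in \eqref{type} and using \eqref{dOmega}, we find $i_\xi d\Phi=\beta'$. If $d\Phi$ vanishes on $\D$, then $d\Phi=\eta\wedge\beta'$, and
\[
0=d^2\Phi=d\eta\wedge\beta'-\eta\wedge d\beta'.
\]
Restricting to $\D$ and applying Proposition~\ref{lefschetz}, we see that $\beta'$, and hence $\beta$, vanishes on $\D$. Since $i_\xi\beta=0$ by \eqref{first}, we conclude that $\beta=0$.
\end{proof}

A strict structure in dimension greater than five thus requires a nonzero form of type $(3,0)$ on $\D$. We shall obtain it on the sphere bundle of a holomorphic vector bundle over a Riemann surface. The construction combines the coupling form of a fat connection (\cite{Weinstein, Lerman}) with a complex structure on the fibres that is not parallel, as in the twistor spaces of Eells and Salamon \cite{ES}.

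Let $(\Sigma,j)$ be a Riemann surface with a Hermitian metric $g_\Sigma$ and area form $\omega=g_\Sigma(j-,-)$. Let $p\colon\V\to\Sigma$ be a Hermitian holomorphic vector bundle of rank $n\geq2$. We regard it as a real vector bundle with a scalar product $\langle-,-\rangle$ and an orthogonal complex structure $J_\V$. The curvature of its Chern connection $D^0$ can be written as
\[
R^0=2\,\omega\otimes J_\V P^0,
\]
where $P^0$ is symmetric and commutes with $J_\V$.

Let $\sigma$ be a holomorphic section of $K_\Sigma\otimes\Lambda^2\V^*$, where $K_\Sigma$ is the canonical bundle. We define skew-symmetric endomorphisms $A_X$ of $\V$, for $X\in T\Sigma$, by
\[
\langle A_Xv,w\rangle=\mathrm{Re}\,\sigma(X)(v,w).
\]
Since $\sigma$ is complex trilinear,
\begin{equation}\label{A}
A_{jX}=A_XJ_\V=-J_\V A_X.
\end{equation}
It follows that $A_X^2$ is the same for all unit vectors $X$ at a given point. We put
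\[
P=P^0+A_X^2,\qquad |X|=1.
\]
This endomorphism is again symmetric and commutes with $J_\V$.

\begin{proposition}\label{construction}
Assume that $P$ is positive definite. Then the unit sphere bundle $M$ of $\V$ carries a quasi-contact metric structure, depending smoothly on $\sigma$, which is Sasakian if $\sigma=0$ and strict otherwise.
\end{proposition}
\begin{proof}
Consider the metric connection $D=D^0+A$. As $\sigma$ is a holomorphic $1$-form on a curve with values in $\Lambda^2\V^*$, we have $d^{D^0}\sigma=\bar\partial\sigma=0$, and so $d^{D^0}A=0$. By \eqref{A}, $[A_X,A_{jX}]=2J_\V A_X^2$. Hence the curvature $R$ of $D$ and the derivative of $J_\V$ are given by
\begin{equation}\label{RD}
R=2\,\omega\otimes J_\V P,\qquad D_XJ_\V=[A_X,J_\V]=2A_{jX}.
\end{equation}

Let $C$ be the complement of the zero section in $\V$, and let $x$ be the tautological section of $p^*\V$ over $C$. The $1$-form $\theta=Dx$ satisfies $d^D\theta=Rx$, and $(\theta,p_*)$ identifies $TC$ with $p^*\V\oplus p^*T\Sigma$. We define an almost Hermitian structure on $C$ by
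\[
\bar g=\langle\theta,\theta\rangle+\langle Px,x\rangle\,p^*g_\Sigma,\qquad J=J_\V\oplus j.
\]
The dilation by $\lambda>0$ preserves $J$ and multiplies $\bar g$ by $\lambda^2$. Its generator $E$ satisfies $\bar g(E,-)=\langle x,\theta\rangle=r\,dr$, where $r=|x|$. Therefore $(C,\bar g,J)$ is the cone over an almost contact metric structure on $M$.

The fundamental form is $\Omega=-\Omega_1-\Omega_2$, where
\[
\Omega_1(U,V)=\langle J_\V\theta U,\theta V\rangle,\qquad \Omega_2=\langle Px,x\rangle\,p^*\omega.
\]
The $3$-form
\[
\hat\sigma(U,V,W)=\cyc\sigma(p_*U)(\theta V,\theta W)
\]
has type $(3,0)$ with respect to $J$. From \eqref{RD} we obtain
\begin{align*}
d\Omega_1(U,V,W)&=\cyc\langle(D_UJ_\V)\theta V,\theta W\rangle+\cyc\langle J_\V R(U,V)x,\theta W\rangle\\
&=\bigl(2\,\mathrm{Re}(i\hat\sigma)-2\,p^*\omega\wedge\langle Px,\theta\rangle\bigr)(U,V,W).
\end{align*}
On the other hand,
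\[
d\Omega_2=\bigl(2\langle Px,\theta\rangle+\langle(DP)x,x\rangle\bigr)\wedge p^*\omega=2\langle Px,\theta\rangle\wedge p^*\omega,
\]
because $\langle(DP)x,x\rangle$ vanishes on vertical vectors and $\Sigma$ has real dimension two. Adding the two formulas, we get
\[
d\Omega=-2\,\mathrm{Re}(i\hat\sigma).
\]
Thus $M$ is quasi-contact metric, and it is contact metric if and only if $\sigma=0$. In that case $D$ is the Chern connection and $J$ is the complex structure of the total space of $\V$, so the cone is K\"ahler.
\end{proof}

When $\sigma=0$ and $\V$ is a sum of line bundles, $M$ is a fibre join in the sense of Yamazaki \cite{Yamazaki}. Deforming these manifolds, we can answer the question of \cite{CMDN}.

\begin{theorem}\label{examples}
Let $\Sigma$ be a closed oriented surface and let $n\geq2$. Then $\Sigma\times S^{2n-1}$ carries a smooth family of quasi-contact metric structures, parametrized by $t\in(-\varepsilon,\varepsilon)$, which is Sasakian for $t=0$ and strict for $t\neq0$. In particular, compact simply connected strict quasi-contact metric manifolds exist in every odd dimension greater than five.
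\end{theorem}
\begin{proof}
Fix a complex structure and a Hermitian metric on $\Sigma$, and a holomorphic line bundle $L$ of even degree $k>0$. Give $L$ a Hermitian metric whose curvature is a constant multiple of $\omega$, and let $\V=L^*\otimes\mathbb{C}^n$. Since $\frac{i}{2\pi}R^0=-\frac1\pi\,\omega\otimes P^0$, we have
\[
P^0=\frac{\pi k}{\mathrm{area}(\Sigma)}\,I.
\]
By the Riemann--Roch theorem, $K_\Sigma\otimes L^2$ has a nonzero holomorphic section $s$. Choose a nonzero skew-symmetric complex bilinear form $\tau$ on $\mathbb{C}^n$ and put $\sigma=t\,s\otimes\tau$. Since $\Sigma$ is compact, $P$ is positive definite for small $|t|$, and Proposition~\ref{construction} applies.

Oriented real vector bundles of rank at least three over $\Sigma$ are classified by their second Stiefel--Whitney class. As $k$ is even, $\V$ is trivial as a real bundle, and its sphere bundle is $\Sigma\times S^{2n-1}$. For the last statement take $\Sigma=S^2$.
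\end{proof}

\begin{remark}
If $n$ is even, one can also take the round $\mathbb{CP}^1$, the bundle $L=\mathcal{O}(1)$ and the standard complex symplectic form $\tau$. Then $\V$ is still trivial as a real bundle, and $s$ is $SU(2)$-invariant. The resulting strict structures on $S^2\times S^{2n-1}$ are invariant under the transitive action of $SU(2)\times Sp(n/2)$.
\end{remark}

\section{Quasi-contact metric manifolds with Killing Reeb vector field}
Throughout this section $(M,\phi,\xi,\eta,g)$ is a quasi-contact metric manifold whose Reeb vector field is Killing. Completeness is not used before Theorem~\ref{rigidity}. The operators $h$ and
\[
F=\phi-h=-\nabla\xi
\]
are skew-symmetric, and $d\eta=-2g(F-,-)$. The flow of $\xi$ preserves $\nabla\xi$, which means that $\nabla_\xi F=0$. Hence $\nabla_\xi h=0$. By \eqref{first}, on $\D$ we have
\begin{equation}\label{algebra}
\phi F+F\phi=-2I,\qquad F^2=-I+h^2.
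\end{equation}

Near each point of a dense open set there is a smooth orthogonal decomposition
\[
\D=\D_0\oplus\D_1\oplus\cdots\oplus\D_s,\qquad h^2|_{\D_j}=-\lambda_j^2I,\qquad 0=\lambda_0<\lambda_1<\cdots<\lambda_s,
\]
where $\D_0$ may be zero. We put $a_j=(1+\lambda_j^2)^{1/2}$, so that $F^2=-a_j^2I$ on $\D_j$. The functions $\lambda_j$ are constant along $\xi$. For $j\geq1$, the operators $\phi$ and $h/\lambda_j$ are anticommuting orthogonal complex structures on $\D_j$.

We can therefore find local orthonormal frames of the $\D_j$ which are parallel along $\xi$ and in which $\phi$ and $h/\lambda_j$ have constant matrices: choose them on a hypersurface transversal to $\xi$ and extend them by parallel transport. Fix such frames. A complex linear combination of the frame fields with constant coefficients will be called a \emph{constant} vector field. For constant vector fields we have $[\xi,X]=FX$, and we put
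\[
\Gamma(X,Y,Z)=g(\nabla_XY,Z).
\]
At each point, $\Gamma$ is a trilinear form on $\D$, skew-symmetric in its last two arguments.

\begin{proposition}\label{constant}
The spectrum of $h^2$ and the multiplicities do not depend on the point of $M$. Moreover, for all $X,Y,Z\in\D^{1,0}$ and all $t\in\mathbb{R}$,
\begin{equation}\label{rotated}
\Gamma(e^{tF}\bar X,e^{tF}Y,e^{tF}Z)=0.
\end{equation}
\end{proposition}
\begin{proof}
Since $\xi$ is Killing,
\[
\xi\, g(\nabla_XY,Z)=g(\nabla_{[\xi,X]}Y,Z)+g(\nabla_X[\xi,Y],Z)+g(\nabla_XY,[\xi,Z]).
\]
Let $F_k$ be the operator on trilinear forms which inserts $F$ in the $k$-th argument, and let $\mathcal{F}=F_1+F_2+F_3$. These operators commute, and their matrices are constant along $\xi$. Put
\[
\Delta(X,Y,Z)=-\sum_{j\geq1}\frac{X(\lambda_j)}{\lambda_j}\,g(hY_j,Z_j),
\]
where $Y_j,Z_j$ are the components in $\D_j$. For a constant vector field $X$ we have $\xi X(\lambda_j)=(FX)(\lambda_j)$. Hence, along an integral curve of $\xi$, the components of $\Gamma$ and $\Delta$ in the frame satisfy
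\[
\dot\Gamma=\mathcal{F}\Gamma+\Delta,\qquad \dot\Delta=F_1\Delta,
\]
and so
\begin{equation}\label{solution}
\Gamma(t)=e^{t\mathcal{F}}\Bigl(\Gamma(0)+\int_0^te^{-u(F_2+F_3)}\Delta(0)\,du\Bigr).
\end{equation}

On $\D_j$ we have $a_j^2h=-\lambda_j^2F+(h+\lambda_j^2\phi)$, and the second summand anticommutes with $F$. Thus the right-hand side of \eqref{solution} is the sum of $t\,e^{t\mathcal{F}}\Delta_0$ and a finite linear combination of functions $e^{i\mu t}$ with $\mu\in\mathbb{R}$, where
\[
\Delta_0(X,Y,Z)=\sum_{j\geq1}\frac{\lambda_jX(\lambda_j)}{a_j^2}\,g(FY_j,Z_j)
\]
is evaluated at the initial point. By \eqref{constraint}, $\Gamma(t)(\bar X,Y,Z)=0$ for $X,Y,Z\in\D^{1,0}$ and small $t$. The functions $e^{i\mu t}$ and $te^{i\mu t}$ are linearly independent on every interval, so $\Delta_0(\bar X,Y,Z)=0$.

Let $j\geq1$, choose a nonzero $Y\in\D_j^{1,0}$, and put $Z=\overline{hY}\in\D_j^{1,0}$. Then $g(FY,Z)=-g(hY,\overline{hY})\neq0$, and therefore $\bar X(\lambda_j)=0$. Since $\lambda_j$ is real and constant along $\xi$, we get $d\lambda_j=0$. The coefficients of the characteristic polynomial of $h^2$ have zero differential on a dense set, so they are constant on $M$.

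Now $\Delta=0$, and \eqref{solution} gives \eqref{rotated} for small $t$. By analyticity in $t$, it holds for all $t$.
\end{proof}

The distributions $\D_j$ are thus defined on all of $M$. Assume that $h\neq0$, and let
\[
\E=\D_s,\qquad a=a_s>1,\qquad m=\operatorname{rank}\E.
\]
The number $m$ is a multiple of $4$. Let $\Pi\colon TM\to\E$ be the orthogonal projection and $\nabla^\E=\Pi\circ\nabla$ the induced connection on $\E$. We denote by $\mathcal{S}$ and $\mathcal{H}$ the bundles of skew-symmetric and of symmetric endomorphisms of $\E$ which commute with $\phi$ and $h$. For a vector field $W$ we put
\[
B_WY=\Pi\,\nabla_Y(W-\Pi W),\qquad Y\in\E.
\]
This is tensorial in $W$ and vanishes for $W\in\E$. We write $B_W^*$ for the transpose of $B_W$ with respect to $g$, and $Q_W=\frac12(B_W+B_W^*)$.

\begin{proposition}\label{splitting}
With the above notation,
\begin{itemize}
\item[$(a)$] the restrictions of $\phi$ and $h$ to $\E$ are parallel for $\nabla^\E$;
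\item[$(b)$] the distribution $\E^\perp$ is integrable;
\item[$(c)$] for every $W\in TM$ one has $Q_W\in\mathcal{H}$ and
\begin{equation}\label{B}
B_W=Q_W-F\bigl(Q_{\phi W}+\eta(W)I\bigr).
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
For $j\geq1$, let $\D_j^\pm$ be the eigenbundles of $F$ in the complexification of $\D_j$, with eigenvalues $\pm ia_j$. They are maximal isotropic. By \eqref{algebra} and since $a_j>1$, the formula
\[
u'=\frac{-ia_j}{a_j+1}\Bigl(\phi u-\frac{i}{a_j}u\Bigr)
\]
defines an isomorphism $u\mapsto u'$ from $\D_j^+$ to $\D_j^-$. The vectors $u+u'$ and $u-\frac{a_j+1}{a_j-1}u'$ are multiples of $u-i\phi u$ and $u+i\phi u$, so they have types $(1,0)$ and $(0,1)$ respectively.

Take $u_k\in\D_{j_k}^+$ for $k=1,2,3$, and put
\[
b_k=a_{j_k},\qquad c_k=\frac{b_k+1}{b_k-1}>1,\qquad z_k=e^{-2ib_kt}.
\]
Equation \eqref{rotated} and its conjugate become
\begin{align}
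\Gamma(u_1-c_1z_1u_1',\;u_2+z_2u_2',\;u_3+z_3u_3')&=0,\label{E1}\\
\Gamma(u_1+z_1u_1',\;u_2-c_2z_2u_2',\;u_3-c_3z_3u_3')&=0.\label{E2}
\end{align}
In \eqref{E1} the first argument may also be replaced by a vector of $\D_0^{0,1}$, and each of the other two by a vector of $\D_0^{1,0}$. As these identities hold for all $t$, the terms of each frequency sum to zero.

We use two further facts. First, $d\eta$ is closed. For vectors $X_k$ in the complexification of $\D$ with $FX_k=i\mu_kX_k$, this reads
\begin{equation}\label{closed}
\cyc(\mu_2+\mu_3)\,\Gamma(X_1,X_2,X_3)=0.
\end{equation}
Second, put $c=(a+1)/(a-1)$. An endomorphism $T$ of the complexification of $\E$ commutes with $\phi$ and $h$ provided that
\begin{equation}\label{commute}
g\bigl(T(u+zu'),v+zv'\bigr)=0\qquad\text{for all }u,v\in\E^+,\ z\in\mathbb{C}.
\end{equation}
Indeed, the values $z=0,\infty,1,-c$ show that $T$ preserves the maximal isotropic subspaces $\E^+$, $\E^-$, $\E^{1,0}$ and $\E^{0,1}$.

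To prove $(a)$, we must show that the endomorphism $T_X$ of $\E$ given by $g(T_XY,Z)=\Gamma(X,Y,Z)$ commutes with $\phi$ and $h$ for all $X\in\D$. Fix $u_2,u_3\in\E^+$ and write
\[
\Gamma(X,u_2+zu_2',u_3+zu_3')=f_0(X)+zf_1(X)+z^2f_2(X).
\]
By \eqref{commute}, it suffices that the $f_k(X)$ vanish. For $X\in\D_0^{0,1}$ this follows at once from \eqref{E1}, and the claim for $X\in\D_0^{1,0}$ follows by conjugating $T_X$. If $u_1\in\D_j^+$ with $0<j<s$, then the six terms $f_k(u_1)$, $f_k(u_1')$ occur in \eqref{E1} with distinct frequencies, and so they vanish. If $u_1\in\E^+$, then \eqref{E1} and \eqref{E2} give
\[
f_k(u_1)=c\,f_{k-1}(u_1'),\qquad c\,f_k(u_1)=f_{k-1}(u_1'),\qquad 0\leq k\leq3,
\]
where $f_{-1}=f_3=0$. Since $c>1$, all these terms vanish. This proves $(a)$.

Next we show that
\begin{equation}\label{mixed1}
\Gamma(X,Y,Z)=0\qquad\text{for }X\in\D,\ Y\in\E,\ Z\in\D_l,\ 0<l<s.
\end{equation}
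Here $b_3<b_2=a$. For $X\in\D_0^{0,1}$ the four terms of \eqref{E1} have distinct frequencies, which settles the case $X\in\D_0$. In the remaining cases $b_1\leq b_2$. For $S\subset\{1,2,3\}$, let $\Gamma_S$ be the value $\Gamma(u_1,u_2,u_3)$ with $u_k$ replaced by $u_k'$ for $k\in S$. Its frequency is determined by $\sum_{k\in S}b_k$. Two different subsets can have the same sum only because $b_1=b_2$, or $b_1=b_3$, or $b_2=b_1+b_3$, and no three subsets have the same sum. The ratio of the coefficients of $\Gamma_S$ in \eqref{E2} and in \eqref{E1} is $\prod_{k\in S}\delta_k$, where
\[
\delta_1=-1/c_1,\qquad\delta_2=-c_2,\qquad\delta_3=-c_3.
\]
We have $\delta_1\neq\delta_2$, $\delta_1\neq\delta_3$ and $\delta_2\neq\delta_1\delta_3$. So whenever two terms share a frequency, they satisfy two independent linear equations. Hence all $\Gamma_S$ vanish, which is \eqref{mixed1}.

We also have
\begin{equation}\label{mixed2}
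\Gamma(X,Y,Z)=0\qquad\text{for }X\in\D_j,\ 0<j<s,\ Y\in\E,\ Z\in\D_0,
\end{equation}
because for $Z\in\D_0^{1,0}$ the four terms of \eqref{E1} again have distinct frequencies.

We turn to $(b)$. The flow of $\xi$ preserves $\E^\perp$. For constant vector fields $U,V\in\D\cap\E^\perp$ and $Y\in\E$,
\[
g([U,V],Y)=\Gamma(U,V,Y)-\Gamma(V,U,Y).
\]
By \eqref{mixed1} and \eqref{mixed2}, we only have to consider $U,V\in\D_0$. If $U\in\D_0^{0,1}$ and $V\in\D_0^{1,0}$, then $\Gamma(U,Y,V)=0$ by \eqref{E1}, and $\Gamma(V,Y,U)=0$ by conjugation. If $U,V\in\D_0^{1,0}$, then $\Gamma(Y,U,V)=0$ by \eqref{E1}, and for $Y\in\E^\pm$ equation \eqref{closed} becomes
\[
(1\pm a)\bigl(\Gamma(U,V,Y)-\Gamma(V,U,Y)\bigr)=0.
\]
The case $U,V\in\D_0^{0,1}$ is conjugate to this one, and $(b)$ follows.

Statement $(c)$ holds for $W=\xi$, since $B_\xi=-F$. It holds for $W\in\D_j$ with $j\geq1$, since then $B_W=B_{\phi W}=0$ by \eqref{mixed1} or by definition. It remains to treat $W\in\D_0^{1,0}$. We write $B=B_W$ and $Q=Q_W$, so that $g(BY,Z)=-\Gamma(Y,Z,W)$. For $u,v\in\E^+$, equation \eqref{E1} gives
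\begin{equation}\label{Bcomp}
g(Bu,v)=g(Bu',v')=0,\qquad g(Bu,v')=c\,g(Bu',v).
\end{equation}
In particular, $B$ and $B^*$ preserve $\E^+$ and $\E^-$. Applying \eqref{closed} to $(u,v',W)$, we get
\[
(a-1)\,g(Bu,v')+(a+1)\,g(Bv',u)=0.
\]
This says that $B^*=-c^{-1}B$ on $\E^+$ and $B^*=-cB$ on $\E^-$. Hence $B=(1\pm a)Q$ on $\E^\pm$, that is, $B=Q-iFQ$, which is \eqref{B}. The last equation in \eqref{Bcomp} now reads $g(Qu,v')+g(Qu',v)=0$. So $Q$ satisfies \eqref{commute} and commutes with $\phi$ and $h$.
\end{proof}

We define a vector field $\zeta$ and a $1$-form $\alpha$ on $M$ by
\[
g(\zeta,W)=\tr Q_W,\qquad \alpha(W)=g(\zeta,\phi W)+m\,\eta(W).
\]
By the preceding proof, $\zeta$ is a section of $\D_0$. The identity $d^2=0$ now gives a differential equation for its length.

\begin{proposition}\label{riccati}
One has $i_Ud\alpha=0$ for every $U\in\E^\perp$, and
\begin{equation}\label{ode}
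\zeta\bigl(|\zeta|^2\bigr)=-2\tr(Q_\zeta^2)-2m|\zeta|^2.
\end{equation}
\end{proposition}
\begin{proof}
Consider the connection $\hat\nabla=\nabla^\E-B$ on $\E$, and regard $\Pi$ as a $1$-form with values in $\E$. The definition of $B$ and the integrability of $\E^\perp$ show that $d^{\hat\nabla}\Pi=0$. Differentiating again, we obtain $\hat R\wedge\Pi=0$, where $\hat R$ is the curvature of $\hat\nabla$. Thus, for $U,V\in\E^\perp$ and $Y,Z\in\E$,
\begin{equation}\label{bianchi}
\hat R(U,V)=0,\qquad \hat R(U,Y)Z=\hat R(U,Z)Y.
\end{equation}

We claim that $\hat R(U,Y)=0$. We have
\begin{equation}\label{curvature}
\hat R(W,W')=R^\E(W,W')-(d^{\nabla^\E}B)(W,W')+[B_W,B_{W'}].
\end{equation}
By Proposition~\ref{splitting}, the curvature $R^\E$ of $\nabla^\E$ takes values in $\mathcal{S}$, while $B$ and $d^{\nabla^\E}B$ take values in the parallel subbundle $\mathcal{H}+F\mathcal{H}$. Since $B_Y=0$, we can write
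\[
\hat R(U,Y)=S+T,\qquad S\in\mathcal{S},\quad T\in\mathcal{H}+F\mathcal{H}.
\]
All values of $\hat R$ commute with $F$, so \eqref{bianchi} gives $\hat R(U,FY)=F\hat R(U,Y)$. Hence $FS$ belongs to $\mathcal{S}+\mathcal{H}+F\mathcal{H}$. Being symmetric, it belongs to $\mathcal{H}$ and commutes with $\phi h$. But $FS$ also anticommutes with $\phi h$, which is invertible on $\E$. Therefore $S=0$.

For $T\in\mathcal{H}+F\mathcal{H}$ the operator $\phi hT$ is skew-symmetric. The expression
\[
g\bigl(\phi h\hat R(U,Y)Z,Z'\bigr)
\]
is then symmetric in $Y,Z$ and skew-symmetric in $Z,Z'$. So it vanishes, and the claim is proved.

Multiply \eqref{curvature} by $F$ and take the trace. The first term contributes zero, because $FR^\E$ anticommutes with $\phi h$. So does the last, because $B$ commutes with $F$. By \eqref{B}, $\tr(FB)=a^2\alpha$. Thus $\tr(F\hat R)=-a^2d\alpha$, and $i_Ud\alpha=0$ for $U\in\E^\perp$.

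The vector field dual to $\alpha$ is $W=m\xi-\phi\zeta$. For $Y,Z\in\E$, equation \eqref{B} gives
\[
d\alpha(Y,Z)=g\bigl((B_W-B_W^*)Y,Z\bigr)=-2g(FGY,Z),\qquad G=Q_\zeta+mI.
\]
Since $d^2\alpha=0$ and $i_\zeta d\alpha=0$, we have $\mathcal{L}_\zeta d\alpha=0$. Using $\Pi[\zeta,Y]=\nabla^\E_\zeta Y-B_\zeta Y$ and cancelling the parallel operator $F$, we obtain
\[
\nabla^\E_\zeta G+GB_\zeta+B_\zeta^*G=0.
\]
The trace of this identity is \eqref{ode}, because $\tr Q_\zeta=|\zeta|^2$.
\end{proof}

Equation \eqref{ode} plays the role that the Riccati equation of the splitting tensor has for totally geodesic foliations (cf.\ \cite{Ferus}). It leads to the classification in the complete case.

\begin{theorem}\label{rigidity}
Let $(M,\phi,\xi,\eta,g)$ be a complete quasi-contact metric manifold whose Reeb vector field is Killing. If $\dim M\neq5$, then $M$ is K-contact.

If $\dim M=5$ and $M$ is not K-contact, then there are a Sasaki--Einstein $SU(2)$-structure on $M$, with contact form $\tilde\eta$, metric $\tilde g$ and complex structures $\phi_1,\phi_2,\phi_3$, and a constant $a>1$ such that
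\[
\tilde\eta=\frac{2a}{3}\,\eta,\qquad \tilde g=\frac{2a^2}{3}\Bigl(g-\frac13\,\eta\otimes\eta\Bigr),\qquad \phi=\frac1a\Bigl(\phi_3-\sqrt{a^2-1}\,\phi_2\Bigr).
\]
\end{theorem}
\begin{proof}
Assume that $M$ is not K-contact, so that $h\neq0$. We first show that $\zeta$ vanishes identically. Otherwise, consider an integral curve of the unit vector field $-\zeta/|\zeta|$, and let $f$ be the restriction of $|\zeta|$ to it. Since $\tr(Q_\zeta^2)\geq(\tr Q_\zeta)^2/m=|\zeta|^4/m$, equation \eqref{ode} gives
\begin{equation}\label{blowup}
f'\geq m+\frac{f^2}{m}.
\end{equation}
In particular $f$ increases, so the curve stays away from the zeros of $\zeta$. By completeness it is defined for all positive times. This is impossible, because by \eqref{blowup} the bounded function $\arctan(f/m)$ has derivative at least $1$.

Hence $\alpha=m\eta$, and Proposition~\ref{riccati} shows that $i_Ud\eta=0$ for all $U\in\E^\perp$. As $\eta$ is a contact form, $\E=\D$. By Proposition~\ref{splitting}$(a)$, $d\Phi$ vanishes on $\D$. If $\dim M>5$, Proposition~\ref{criterion} implies that $h$ is symmetric. Being also skew-symmetric, it is zero, against our assumption. Since the rank of $\E$ is a positive multiple of $4$, we conclude that $\dim M=5$.

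Now $h^2=-\lambda^2I$ on $\D$, with $\lambda=\sqrt{a^2-1}$. The operators
\[
\phi_1=\frac1\lambda\,\phi h,\qquad \phi_2=-\frac{1}{a\lambda}\,(h+\lambda^2\phi),\qquad \phi_3=\frac1a\,F
\]
are anticommuting orthogonal complex structures on $\D$. They satisfy $\phi_3=\phi_1\phi_2$ and $a\phi=\phi_3-\lambda\phi_2$, and they are parallel for $\nabla^\E$. Hence, putting $\omega_k=g(\phi_k-,-)$, we find that $d\omega_k$ vanishes on $\D$ and that $i_\xi d\omega_k=\mathcal{L}_\xi\omega_k=g([F,\phi_k]-,-)$. Therefore
\[
d\eta=-2a\,\omega_3,\qquad d\omega_1=2a\,\eta\wedge\omega_2,\qquad d\omega_2=-2a\,\eta\wedge\omega_1.
\]
The forms $\tilde\eta=\frac{2a}{3}\eta$ and $\tilde\omega_k=\frac{2a^2}{3}\omega_k$ satisfy \eqref{SE}, and the corresponding metric is $\tilde g$.
\end{proof}

\begin{remark}
The five-dimensional case of Theorem~\ref{rigidity} does occur, by \cite{CMDN}, and Theorem~\ref{examples} shows that the Killing hypothesis is needed in every higher dimension. Completeness is needed as well. Let $(M^5,g)$ be a strict example with Killing Reeb vector field and, as in \cite{CMDN}, form a product of cones, taking $\mathbb{C}^k$ as the second factor. This gives a strict structure with Killing Reeb vector field on
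\[
(0,\pi/2)\times M^5\times S^{2k-1},\qquad\text{with metric}\quad dt^2+\cos^2t\;g+\sin^2t\;g_{S^{2k-1}}.
\]
Here $m=4$ and $|\zeta|=4\tan t$, so equality holds in \eqref{blowup}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS} {J. Bae, J. H. Park, K. Sekigawa}, \textit{Quasi contact metric manifolds with Killing characteristic vector fields}, Bull. Korean Math. Soc. \textbf{57} (2020), 1299--1306.

\bibitem{blair} {D. E. Blair}, \textit{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Mathematics \textbf{203}, Birkh\"auser, Boston, 2010.

\bibitem{CMDN} {B. Cappelletti-Montano, A. De Nicola}, \textit{Quasi-contact metric structures from Sasaki-Einstein metrics}, preprint (2026), arXiv:2610.02073.

\bibitem{CS} {D. Conti, S. Salamon}, \textit{Generalized Killing spinors in dimension 5}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5319--5343.

\bibitem{DDY} {A. De Nicola, G. Dileo, I. Yudin}, \textit{On nearly Sasakian and nearly cosymplectic manifolds}, Ann. Mat. Pura Appl. (IV) \textbf{197} (2018), 127--138.

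\bibitem{ES} {J. Eells, S. Salamon}, \textit{Twistorial construction of harmonic maps of surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 589--640.

\bibitem{Ferus} {D. Ferus}, \textit{Totally geodesic foliations}, Math. Ann. \textbf{188} (1970), 313--316.

\bibitem{GH} {A. Gray, L. M. Hervella}, \textit{The sixteen classes of almost Hermitian manifolds and their linear invariants}, Ann. Mat. Pura Appl. (IV) \textbf{123} (1980), 35--58.

\bibitem{KPS} {J. H. Kim, J. H. Park, K. Sekigawa}, \textit{A generalization of contact metric manifolds}, Balkan J. Geom. Appl. \textbf{19} (2014), no. 2, 94--105.

\bibitem{Lerman} {E. Lerman}, \textit{Contact fiber bundles}, J. Geom. Phys. \textbf{49} (2004), 52--66.

\bibitem{Tashiro} {Y. Tashiro}, \textit{On contact structure of hypersurfaces in complex manifolds. II}, T\^ohoku Math. J. (2) \textbf{15} (1963), 167--175.

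\bibitem{Weinstein} {A. Weinstein}, \textit{Fat bundles and symplectic manifolds}, Adv. in Math. \textbf{37} (1980), 239--250.

\bibitem{Yamazaki} {T. Yamazaki}, \textit{A construction of K-contact manifolds by a fiber join}, Tohoku Math. J. (2) \textbf{51} (1999), 433--446.

\end{thebibliography}
\end{document}
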